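# A short derivation of the spinorial and metaplectic R-operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isaev, Karakhanyan and Kirschner determined the invariant solutions of the RLL relation with two Clifford or two Weyl algebras. We give a short, self-contained proof covering both cases. Invariance moves every term of the relation into a single tensor factor. There, a one-line identity expresses the commutator term through the degree operator, and the recurrence for the coefficients can be read off. The same calculation shows when the quadratic constraint on the representation is necessary.

## 1. The theorem

We work over $\mathbb C$ and sum over repeated indices. Let $n\ge2$ and $\epsilon=\pm1$. Let $\eta_{ab}=\epsilon\eta_{ba}$ be a nondegenerate form on $\mathbb C^n$, with $\eta_{ab}\eta^{bc}=\delta_a^c$. *Invariant* means invariant under its isometry group, which is $O(n)$ for $\epsilon=1$ and $Sp(n)$ for $\epsilon=-1$. Put $\nu=n$ in the first case and $\nu=\infty$ in the second.

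Call a tensor *alternating* if every transposition of its indices multiplies it by $-\epsilon$. Such a tensor is unchanged by even permutations, and its contractions with $\eta$ vanish. Brackets $[a_1\dots a_k)$ denote the projection onto alternating tensors, including the factor $1/k!$.

Let $\mathcal A$ be the Clifford or Weyl algebra with generators $c^a$ and relations
$$c^ac^b+\epsilon c^bc^a=\eta^{ab}.$$
Let $G_{ab}=-\epsilon G_{ba}$ be the generators of $so(n)$ or $sp(n)$ in a representation of any dimension:
$$[G_{ab},G_{cd}]=\eta_{cb}G_{ad}+\eta_{db}G_{ca}+\eta_{ca}G_{db}+\eta_{da}G_{bc}.\tag{1}$$
We exclude the trivial case $G=0$. Put $L(u)=u-\frac12c^{[a}c^{b)}G_{ab}$ and consider the relation
$$R\,L_1(u+v)L_2(v)=L_1(v)L_2(u+v)\,R.\tag{RLL}$$

Subscripts refer to the factors of the ordinary tensor product $\mathcal A\otimes\mathcal A$. The unknown $R$ lies in this tensor product, completed by allowing formal infinite sums of alternating products of increasing degree. Multiplication by $c^a$ changes this degree by $\pm1$ (Step 1 below). So each homogeneous component of (RLL) is a finite sum.

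Define
$$J_k=\frac1{k!}\,\eta_{a_1b_1}\cdots\eta_{a_kb_k}\;c^{[a_1}\cdots c^{a_k)}\otimes c^{[b_1}\cdots c^{b_k)},\qquad Q_{abcd}=\{G_{[ab},G_{c)d}\},$$
where braces denote the anticommutator. We have $J_k=0$ for $k>\nu$, and we set $J_k=0$ for $k<0$.

**Theorem** ([1], Section 5, the first Proposition 6). *Assume $Q=0$, and let $u,v\in\mathbb C$. An invariant $R$ satisfies (RLL) if and only if $R=\sum_{k=0}^{\nu}r_kJ_k$ with*
$$\delta_k:=(u+\epsilon k)\,r_k+\frac\epsilon4\bigl(u+n-\epsilon(k+2)\bigr)\,r_{k+2}=0\qquad(0\le k\le\nu-2).\tag{2}$$
*For $u\notin\mathbb Z$ this means that*
$$r_{2m+p}=(4\epsilon)^m\,\frac{\Gamma\!\left(m+\frac{p+\epsilon u}2\right)}{\Gamma\!\left(m+1+\frac{p-\epsilon(u+n)}2\right)}\,A_p(u),\qquad p=0,1,\tag{3}$$
*where $A_0$ and $A_1$ are arbitrary functions.*

The hypothesis $Q=0$ is the one imposed in the course of the proof in [1].

Formula (3) corrects two misprints in the arXiv text of [1]. That text has $4^m$ in place of $(4\epsilon)^m$. It also has $m+\frac12$ in place of $m+\frac32$ in the odd denominator, contrary to its own recurrence. For $\epsilon=1$, (2) is the recurrence of [4] after the rescaling $\gamma^a=\sqrt2\,c^a$. For $\epsilon=-1$, the expressions (3) appear in [5].

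## 2. Earlier proofs and what is new

Shankar and Witten [2] found the orthogonal solution with $G$ in the vector representation. Chicherin, Derkachov and Isaev [3, 4] treated more general representations by generating functions and identified the condition $Q=0$. Their method was extended to $sp(n)$ in [1] and to $osp$ superalgebras in [5]. In the form used in [1], it conjugates a four-index quartic operator in two sets of variables by $e^{\lambda\,\partial_2\cdot\partial_1}$. The result is then normal-ordered, checked for symmetry, contracted, and differentiated $k$ times in $\lambda$.

Karakhanyan and Kirschner [6], working with the vector representation, wrote $R$ as a ratio of Gamma functions of a single invariant $z$. That argument does not give the coefficients $r_k$.

The simplest earlier derivation of the $r_k$ that I know is due to Isaev, Karakhanyan and Kirschner [7], and it also covers $osp$. It has three stages:

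1. Convert (RLL) into finite-difference equations in $z$.
2. Express the invariants as polynomials in $z$.
3. Show that the expansion in those polynomials solves the difference equations.

For a recent treatment of $so(2r)$ through the split Casimir operator, see [8].

The proof below uses no generating functions, no functions of $z$, no products of invariants and no spectral decomposition. It shares two ingredients with earlier work. One is the classical Chevalley–Weyl symbol map, whose required properties we prove. The other is the splitting of $G_{ab}G_{cd}$ into commutator and anticommutator, as in [1, 4].

The new point is to use invariance to separate the two tensor factors before computing anything. The main calculation then reduces to identity (8), and no quartic operator has to be reordered. As a by-product, Proposition 1 gives a necessary and sufficient condition for (RLL) in an arbitrary representation.

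## 3. Proof of the theorem

Steps 1 and 2 establish standard facts. Steps 3 and 4 contain the calculation.

### Step 1. Symbols

Let $\Lambda=\bigoplus_k\Lambda^k$ be the exterior or polynomial algebra with relations $x^ax^b=-\epsilon x^bx^a$. Let $\partial^a=\eta^{ab}\,\partial/\partial x^b$, using left derivatives, and let $N$ act on $\Lambda^k$ as $k$. Then $\partial^a\partial^b=-\epsilon\partial^b\partial^a$, and
$$\partial^ax^b+\epsilon x^b\partial^a=\eta^{ab},\qquad \eta_{dc}\,x^c\partial^d=\epsilon N,\qquad \eta_{dc}\,\partial^cx^d=n-\epsilon N.\tag{4}$$

Put $\ell^a=x^a+\frac12\partial^a$ and $m^a=x^a-\frac12\partial^a$. By (4),
$$\ell^a\ell^b+\epsilon\ell^b\ell^a=\eta^{ab},\qquad \ell^am^b+\epsilon m^b\ell^a=0.$$
So $\mathcal A$ acts on $\Lambda$ by $c^a\mapsto\ell^a$. The map $f\mapsto f\cdot1$ sends $c^{[a_1}\cdots c^{a_k)}$ to $x^{a_1}\cdots x^{a_k}$, because every other term contains some $\eta^{a_ia_j}$ and is killed by alternation. Alternating products span $\mathcal A$, so this map identifies $\mathcal A$ with $\Lambda$.

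Left multiplication by $c^a$ is now $\ell^a$. Right multiplication is $m^a(-\epsilon)^N$, since this operator commutes with every $\ell^b$ and sends $1$ to $x^a$. Hence left and right multiplication by $\frac12c^{[a}c^{b)}$ are
$$\tfrac12\ell^{[a}\ell^{b)}=P^{ab}+M^{ab}\qquad\text{and}\qquad\tfrac12m^{[a}m^{b)}=P^{ab}-M^{ab},\tag{5}$$
where
$$P^{ab}=\tfrac12x^ax^b+\tfrac18\partial^a\partial^b,\qquad M^{ab}=\tfrac12x^{[a}\partial^{b)}=\tfrac12\partial^{[a}x^{b)}.$$

### Step 2. Invariants

The $J_k$ are invariant, and every invariant is a series $\sum r_kJ_k$. It suffices to check this for polynomials, since the group preserves bidegree.

- For $\epsilon=1$, choose an orthonormal basis. Invariance under sign changes leaves only the monomials $x_1^Sx_2^S$ with $S\subseteq\{1,\dots,n\}$. Invariance under permutations makes their coefficients depend only on $|S|$. Finally, $J_k=\sum_{|S|=k}x_1^Sx_2^S$.
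- For $\epsilon=-1$, we have $J_k=t^k/k!$ with $t=\eta_{ab}x_1^ax_2^b$. Fix vectors $e,e'$ with pairing $1$. Every such pair extends to a symplectic basis, so an invariant polynomial satisfies $f(x_1,x_2)=f(e,te')$ whenever $t\ne0$. Thus $f$ is a polynomial in $t$.

Differentiating the definition of $J_k$ gives
$$\partial_1^aJ_k=x_2^aJ_{k-1},\qquad\partial_2^aJ_k=\epsilon\,x_1^aJ_{k-1}.\tag{6}$$
Put $E=\frac12x^ax^bG_{ab}$ and $F=\frac18\partial^a\partial^bG_{ab}$. Applying (6) once or twice gives
$$(M_1^{ab}+M_2^{ab})J_k=0,\qquad F_1J_{k+2}=-\tfrac\epsilon4E_2J_k,\qquad F_2J_{k+2}=-\tfrac\epsilon4E_1J_k.\tag{7}$$

### Step 3. The key identity

Let $\xi$ be either $x$ or $\partial$. Then
$$\boxed{\;\xi^a\xi^b\xi^c\,[G_{ab},G_{cd}]=2\,(\xi^a\xi^bG_{ab})\,\eta_{dc}\xi^c.\;}\tag{8}$$
Indeed, $\xi^a\xi^b\xi^c$ is alternating. It therefore kills the first and third terms of (1), and its cyclic symmetry makes the other two equal.

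When contracted with a tensor alternating in $c,d$, the product $P^{ab}M^{cd}$ may be replaced by $\frac14x^ax^bx^c\partial^d+\frac1{16}\partial^a\partial^b\partial^cx^d$. Hence (8) and (4) give
$$C:=P^{ab}M^{cd}\,[G_{ab},G_{cd}]=\epsilon EN+F(n-\epsilon N).\tag{9}$$
For the anticommutator, the same replacement gives
$$T:=P^{ab}M^{cd}\,\{G_{ab},G_{cd}\}=\bigl(\tfrac14x^ax^bx^c\partial^d+\tfrac1{16}\partial^a\partial^b\partial^cx^d\bigr)Q_{abcd}.\tag{10}$$

### Step 4. The RLL relation

Put $P=P^{ab}G_{ab}=E+F$ and $M=M^{ab}G_{ab}$. Let $\Delta(R)$ be the left side of (RLL) minus the right side. Since $R$ commutes with the $G_{ab}$, (5) gives
$$\begin{aligned}\Delta(R)&=\bigl[(u+v-P_1+M_1)(v-P_2+M_2)-(v-P_1-M_1)(u+v-P_2-M_2)\bigr]R\\&=\bigl[(u+2v)(M_1+M_2)+u(P_1-P_2)-2(P_1M_2+M_1P_2)\bigr]R.\end{aligned}\tag{11}$$

Now let $R=\sum r_kJ_k$, with $r_k=0$ for $k>\nu$. By (7), $M_2^{cd}R=-M_1^{cd}R$. This removes the first term in the last line of (11). It also separates the two factors in the third term:
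$$\begin{aligned}-2(P_1M_2+M_1P_2)R&=2\bigl(P_1^{ab}M_1^{cd}\,G_{ab}G_{cd}+P_2^{ab}M_2^{cd}\,G_{cd}G_{ab}\bigr)R\\&=(C_1-C_2+T_1+T_2)R.\end{aligned}$$
By (9), we obtain
$$\Delta(R)=(K_1-K_2+T_1+T_2)R,\qquad K=uP+C=E(u+\epsilon N)+F(u+n-\epsilon N).\tag{12}$$

Since $Q=0$, we have $T=0$. Both $N_1$ and $N_2$ act on $J_k$ as $k$. The last two identities in (7) therefore turn (12) into
$$\Delta(R)=\sum_k\delta_k\,(E_1-E_2)J_k.\tag{13}$$

The terms $E_1J_k$ and $E_2J_k$ have bidegrees $(k+2,k)$ and $(k,k+2)$, which are all distinct. The tensor $J_k\in\Lambda^k\otimes\Lambda^k$ is nondegenerate, so each of these terms vanishes exactly when $E$ annihilates $\Lambda^k$. As $E$ is multiplication by a nonzero quadratic element, this happens exactly when $k>\nu-2$. Hence $\Delta(R)=0$ is equivalent to (2).

For $u\notin\mathbb Z$, (2) reads
$$r_{k+2}=4\epsilon\,\frac{k+\epsilon u}{k+2-\epsilon(u+n)}\,r_k,$$
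and (3) follows from $\Gamma(z+1)=z\Gamma(z)$. ∎

## 4. The role of the two hypotheses

This section is not needed for the theorem. It describes what happens when either $Q=0$ or invariance is dropped.

In [1], the condition $Q=0$ arises from requiring the commutator and anticommutator parts of (RLL) to vanish separately. The next result makes no such assumption. Put $s_k=r_k+\frac\epsilon4r_{k+2}$.

**Proposition 1.** *Suppose $Q\neq0$. Then $R=\sum r_kJ_k$ satisfies (RLL) if and only if (2) holds and $s_k=0$ for $1\le k\le\nu-3$. For $u\notin\mathbb Z$, nonzero invariant solutions exist only in two cases: for $so(4)$ they are given by (3), and for $so(6)$ by (3) with $A_1=0$.*

*Proof.* The tensor $\{G_{ab},G_{cd}\}$ is fixed by the Klein four-group. The elements of this group are even and represent the cosets of $S_3$ in $S_4$. Thus $Q$ is alternating in all four indices, and in particular $\nu\ge4$.

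We can therefore write (10) as $T=U+U'$, where
$$U=\tfrac14Q_{abcd}\,x^ax^bx^c\partial^d,\qquad U'=\tfrac1{16}Q_{abcd}\,x^a\partial^b\partial^c\partial^d.$$
By (6) and $Q_{abcd}=Q_{dcba}$, we have $U_2'J_{k+2}=\frac\epsilon4U_1J_k$ and $U_1'J_{k+2}=\frac\epsilon4U_2J_k$. Formula (12) did not use $Q=0$, and it now gives
$$\Delta(R)=\sum_k\bigl[\delta_k(E_1-E_2)+s_k(U_1+U_2)\bigr]J_k.$$
Comparing bidegrees, this vanishes exactly when both $s_kU+\delta_kE$ and $s_kU-\delta_kE$ annihilate $\Lambda^k$ for every $k$. Equivalently, $\delta_kE$ and $s_kU$ do so separately.

For the first assertion it remains to show that $U$ is nonzero on $\Lambda^k$ exactly when $1\le k\le\nu-3$. Clearly $U(1)=0$.

- For $\epsilon=-1$, choose a linear form $y$ with $U(y)\ne0$. Then $U(y^k)=ky^{k-1}U(y)\ne0$ for all $k\ge1$.
- For $\epsilon=1$, choose an orthonormal basis with $Q_{1234}\neq0$. For $1\le k\le n-3$, the coefficient of $x^1x^2x^3x^5\cdots x^{k+3}$ in $U(x^4x^5\cdots x^{k+3})$ is $\frac32Q_{1234}$. For larger $k$, $U$ vanishes on $\Lambda^k$, since it requires three indices absent from the monomial on which it acts.

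Finally, let $u\notin\mathbb Z$, and let $R\ne0$ satisfy (2). We have
$$0=\delta_k=\bigl(u+n-\epsilon(k+2)\bigr)s_k+\bigl(2\epsilon(k+1)-n\bigr)r_k.$$
So $s_k=0$ if and only if $r_k=0$ or $n=2\epsilon(k+1)$. For $\nu=4$, the only condition is $s_1=0$, and it holds. For $\nu\ge5$, the condition $s_1=0$ forces $A_1=0$. Then $s_2=0$ forces $\epsilon=1$ and $n=6$, in which case $s_1=s_2=s_3=0$. ∎

These exceptions match the isomorphisms $so(4)\cong sl(2)\oplus sl(2)$ and $so(6)\cong sl(4)$. The special behaviour of $so(6)$ is discussed in [3].

Invariance under the Lie algebra follows from (RLL) itself. The only additional solutions come from the chirality element $\omega=c^1\cdots c^n$, defined for $\epsilon=1$ in an orthonormal basis.

**Proposition 2.** *Suppose $Q=0$ and the representation is faithful, which is automatic except for $so(4)$. Let $R$ satisfy (RLL) for all $v$. For $sp(n)$, $R$ is invariant. For $so(n)$, $R=R'+\omega_1R''$, where $R'$ and $R''$ are invariant solutions, and every such sum is a solution.*

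*Proof.* Formula (11) holds for every $R$. Its coefficient of $v$, together with faithfulness, gives $(M_1^{ab}+M_2^{ab})R=0$. The $M^{ab}$ span the action of the Lie algebra on $\Lambda$. So $R$ is fixed by the connected group $Sp(n)$ or $SO(n)$, which settles the symplectic case.

In the orthogonal case, split $R$ into its even and odd parts under the reflection $c^1\mapsto-c^1$. The element $\omega$ is invertible, fixed by $SO(n)$, and odd under this reflection. Hence $R=R'+\omega_1R''$ with $R'$ and $R''$ invariant. Since $\omega$ commutes with $L$,
$$\Delta(R)=\Delta(R')+\omega_1\Delta(R'').$$
By (13), the coefficients of each $G_{ab}$, $a<b$, in these two summands have opposite parity under the reflection. So $\Delta(R)=0$ if and only if $\Delta(R')=\Delta(R'')=0$. ∎
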